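\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{A short construction of Li's Calabi-Yau metric on $\mathbb{C}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Lap}{\Delta}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yang Li's theorem that $\C^3$ carries a complete
Calabi-Yau metric with maximal volume growth and tangent cone
$\C^2/\Z_2\times\C$ at infinity. The singular semiflat potential is a
subsolution of the Monge-Amp\`ere equation, and adding one explicit decaying
term turns it into a supersolution. These two functions trap the solutions of
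Dirichlet problems on Euclidean balls, and local regularity theory gives the
metric in the limit. The ansatz is neither smoothed nor corrected, and no
existence theory on noncompact manifolds is used.
\end{abstract}

\section{Motivations}

When a Calabi-Yau 3-fold collapses along a Lefschetz K3 fibration, the metric
near a node is modelled on a non-flat Calabi-Yau metric on $\C^3$, adapted to
the fibration by $f=z_1^2+z_2^2+z_3^2$. This model was found by Li \cite{Li},
and independently by Conlon and Rochon \cite{CR} and by Sz\'ekelyhidi
\cite{Sz}. Our purpose is to obtain it from the maximum principle. We prove:

\begin{thm}[Li]\label{main}
The complex manifold $\C^3$ admits a complete Calabi-Yau metric, with
holomorphic volume form $dz_1\wedge dz_2\wedge dz_3$, which has maximal volume
growth and has tangent cone $\C^2/\Z_2\times\C$ at infinity.
\end{thm}

\begin{rmk}
Theorem \ref{existence} gives the asymptotics of the potential and of the
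metric, with error estimates. In section \ref{uniqueness} we check that the
metric is the same as Li's.
\end{rmk}

The method is as follows. We solve
\begin{equation}\label{MA}
\det(u_{j\bar k})=1,\qquad (u_{j\bar k})>0,
\end{equation}
where solutions are always understood to be smooth. The semiflat potential
\begin{equation}\label{ansatz}
\phi=|f|^2+h,\qquad h=\sqrt{2|z|^2+2|f|},
\end{equation}
is singular along $\{f=0\}$, and elsewhere satisfies
$\det(\phi_{j\bar k})=1+\frac1{4|f|h}$. The error is unbounded, and decays
more slowly than quadratically along the vanishing cycles. However it has a
sign, so $\phi$ is a lower barrier. Our main observation is that
\begin{equation}\label{W}
\phi+W_\epsilon,\qquad\text{where}\quad
W_\epsilon=\frac{6}{\epsilon\, s^{\epsilon}\rho^{1-\epsilon}},\quad
s=\sqrt h,\quad \rho=s+|f|,
\end{equation}
is an upper barrier on the whole of $\C^3$, for each $0<\epsilon\leq\frac12$.
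Solutions on large balls are therefore uniformly close to $\phi$. Two general
theorems about equations on a ball then produce the metric and its asymptote:
the solvability of the Dirichlet problem \cite{CKNS}, and Savin's small
perturbation theorem \cite{Savin}. These are the only results we quote beyond
textbook material.

The original proofs all perturb a smooth complete approximate solution. Li
smooths $\phi$, expands the resulting volume form, removes the slowly decaying
terms by solving ODEs along the fibres, and verifies the geometric hypotheses
of Hein's noncompact existence theorem \cite{Hein}. Sz\'ekelyhidi improves the
error by inverting the Laplacian in weighted H\"older spaces before applying
the same theorem, while Conlon and Rochon develop analysis on warped
quasi-asymptotically conical manifolds; both papers treat many other cones.
The recent work of Langlais and Majewski \cite{LM} on the resolved conifold
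also corrects an ansatz and then uses Hein's method. A very general theorem of
Liu \cite{Liu} now covers our example too. As here, the metric is a limit of
Ricci-flat metrics on expanding domains, but the convergence rests on uniform
estimates on a compactification and on an iteration of harmonic corrections.
Our argument is special to one example. Its advantage is that the global
analysis reduces to a single pointwise inequality, Lemma \ref{barrier}.

Several ideas are borrowed. The semiflat ansatz, the form of the metric
asymptote, the Bochner estimate for $df$ and the outline of the tangent cone
argument, including the map $\chi$, come from \cite{Li}. Constructing entire
solutions on balls between two barriers is a classical method; see \cite{CL}
for the real Monge-Amp\`ere equation. Barriers made from powers of the
distances to the origin and to the singular set appear in Joyce's work on
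Quasi-ALE metrics \cite{Joyce}. Savin's theorem has been used to pass from
K\"ahler potentials to metrics in \cite{Wang,LiSYZ,CS}, among other places.

\section{The Stenzel metric}

We first fix conventions. For a real function $v$ we write
$g_v=\sum v_{j\bar k}\,dz_jd\bar z_k$, and we identify a positive Hermitian
form with its Riemannian metric. Thus $H=|z|^2$ gives the Euclidean metric
$g_E$. The norm of a $(1,0)$-form is given by
$\norm{\alpha}_g^2=g^{j\bar k}\alpha_j\overline{\alpha_k}$. We put
$X_t=f^{-1}(t)$ and $B_R=\{|z|<R\}$. Note that $\sqrt2|z|\leq h\leq2|z|$.

\subsection{A normal form}

Let $[a,b,c]$ denote the point with $z_1+iz_2=a$, $z_1-iz_2=b$, $z_3=c$. The
Jacobian of $(a,b,c)$ with respect to $z$ has modulus 2, and
\[
f=ab+c^2,\qquad h^2=|a|^2+|b|^2+2|c|^2+2|ab+c^2|.
\]
The group $G=O(3,\R)\times U(1)$ preserves $|f|$, $h$ and the equation
(\ref{MA}). Rotating the real and imaginary parts of $z$ into the plane
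$z_3=0$ makes $c=0$. The remaining symmetries can change the phases of $a,b$
independently, and can exchange $a$ and $b$. So each orbit contains a point
\[
[x,y,0],\quad x\geq y\geq0,\qquad\text{at which}\quad h=x+y,\quad |f|=xy.
\]
We regard $x$ as a continuous $G$-invariant function on $\C^3$. It is the
larger root of $x^2-hx+|f|=0$, and $|z|\leq x\leq\sqrt2|z|$.

\begin{lem}\label{hessian}
On $\C^3\setminus X_0$ the form $g_h$ is positive, and
\[
\det(h_{j\bar k})=\frac1{4|f|h},\qquad \norm{df}_{g_h}^2=4|f|h,\qquad
\norm{\partial h}_{g_h}^2=h.
\]
\end{lem}

\begin{proof}
It suffices to compute at $[x,y,0]$ with $y>0$. Near this point
\[
h^2=(|a|+|b|)^2+2|c|^2+2|ab|\,\mathrm{Re}\frac{c^2}{ab}+O(|c|^4),
\]
so at the point itself
\[
g_h=\frac{da\,d\bar a}{4x}+\frac{db\,d\bar b}{4y}+\frac{dc\,d\bar c}{h},
\qquad df=y\,da+x\,db,\qquad \partial h=\frac{da+db}2.
\]
The formulae follow; the change of coordinates contributes a factor 4 to the
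determinant.
\end{proof}

\subsection{The metrics on the fibres}

The restriction of $h$ to a fibre is a potential for the Stenzel metric
\cite{Stenzel}, which in this dimension is the Eguchi-Hanson metric.
Differentiating $h$ with $|f|$ held fixed, we see that on every fibre this
metric is the restriction of the Hermitian form
\begin{equation}\label{gamma}
\gamma=\frac{g_E}{h}-\frac{\partial H\,\bar\partial H}{h^3},\qquad
\text{which satisfies}\quad \frac{g_E}{2h}\leq\gamma\leq\frac{g_E}{h}.
\end{equation}
The form $\gamma$ is continuous on $\C^3\setminus\{0\}$ and $G$-invariant, and
dilation by $R>0$ pulls it back to $R\gamma$. The map
$(\alpha,\beta)\mapsto[\alpha^2,-\beta^2,\alpha\beta]$ pulls $h$ back to
$|\alpha|^2+|\beta|^2$. Hence $(X_0,\gamma)$ is the flat cone $\C^2/\Z_2$, on
which $\sqrt h=\sqrt x$ is the distance to the vertex.

We shall use the products $X_t\times\C$ as local models. Define
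\[
Z(\zeta_1,\zeta_2,\tau)
=[\,e^{\zeta_1},\ (\tau-4\zeta_2^2)e^{-\zeta_1},\ 2\zeta_2\,].
\]
This map avoids the origin and satisfies $f\circ Z=\tau$. In the coordinates
$z$ on the target, its Jacobian has modulus 1.

\begin{lem}\label{models}
The functions $P_t(\zeta)=h(Z(\zeta_1,\zeta_2,t))+|\zeta_3|^2$, for
$0\leq t\leq1$, solve (\ref{MA}) and form a compact subset of
$C^\infty(\bar B_1)$.
\end{lem}

\begin{proof}
The first term equals $\sqrt{2|Z|^2+2t}$, which is jointly smooth in $\zeta$
and $t\in[0,1]$. For $t>0$ its complex Hessian in $(\zeta_1,\zeta_2)$ is
positive. By Cramer's rule in the coordinates $(\zeta_1,\zeta_2,\tau)$, the
determinant of this Hessian is $\det(h_{j\bar k})\norm{df}^2_{g_h}=1$. The
case $t=0$ follows by continuity.
\end{proof}

\section{Barriers from the semiflat ansatz}

The computations in this section take place on $\C^3\setminus X_0$. Since
$g_\phi=g_h+df\,d\bar f$ is a rank one perturbation of $g_h$, Lemma
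\ref{hessian} gives
\begin{equation}\label{theta}
\theta:=\norm{df}^2_{g_\phi}=\frac{4|f|h}{1+4|f|h}\in(0,1),\qquad
\det(\phi_{j\bar k})=1+\frac1{4|f|h}=\frac1\theta.
\end{equation}
Write $\Lap=\phi^{j\bar k}\partial_j\partial_{\bar k}$, and take norms with
respect to $g_\phi$. Recall $s$, $\rho$ and $W_\epsilon$ from (\ref{W}).

\begin{lem}\label{barrier}
For $0<\epsilon\leq\frac12$ we have $\Lap W_\epsilon\leq-3(1-\theta)$.
\end{lem}

\begin{proof}
The last formula of Lemma \ref{hessian} implies
$\partial s\,\bar\partial s\leq\frac14g_h$. Also
$\partial|f|\,\bar\partial|f|=\frac14df\,d\bar f$, so by Cauchy-Schwarz
$\partial\rho\,\bar\partial\rho\leq\frac12(g_h+df\,d\bar f)$. Thus
\[
\norm{\partial s}^2\leq\tfrac14,\qquad \norm{\partial\rho}^2\leq\tfrac12.
\]
From $\Lap\phi=3$ and $\Lap|f|^2=\theta$ we get $\Lap(s^2)=3-\theta$, and
hence $4s\Lap s\geq5-2\theta$. Together with $4|f|\Lap|f|=\theta$, this gives
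\[
4\rho\Lap\rho\geq(s+|f|)\Big(\frac{5-2\theta}{s}+\frac{\theta}{|f|}\Big)
\geq4+\frac{\theta s}{|f|}.
\]
For a positive function $v$ put
\[
Q(v)=-v\Lap(v^{-1})=\frac{v\Lap v-2\norm{\partial v}^2}{v^2}
=\Lap\log v-\norm{\partial\log v}^2.
\]
The inequalities above yield
\[
Q(s)\geq\frac1{4s^2},\qquad Q(\rho)\geq\frac{\theta s}{4|f|\rho^2}.
\]
Now take $v=s^\epsilon\rho^{1-\epsilon}\leq\rho$. Since $Q$ is concave as a
function of $\log v$, we have
$Q(v)\geq\epsilon Q(s)+(1-\epsilon)Q(\rho)\geq\epsilon(Q(s)+Q(\rho))$.
Therefore
\[
-\Lap W_\epsilon=\frac{6Q(v)}{\epsilon v}
\geq\frac6\rho\Big(\frac1{4s^2}+\frac{\theta s}{4|f|\rho^2}\Big)
\geq\frac{6\theta}{4|f|s^2}\Big(\frac{|f|}{\rho}+\frac{s^3}{\rho^3}\Big).
\]
By (\ref{theta}) the factor in front is $6(1-\theta)$. With
$\nu=s/\rho\in(0,1)$, the bracket is $1-\nu(1-\nu)(1+\nu)\geq\frac12$.
\end{proof}

\begin{rmk}
Each factor of $W_\epsilon$ deals with one defect of the ansatz. The kink of
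$|f|$ in $\rho$ produces a term of order $1/|f|$, which absorbs the blow-up of
the error along $X_0$. The function $s$ behaves like the distance to a set of
real codimension four, so $s^{-\epsilon}$ gains a factor $s^{-2}$ rather than
$\rho^{-2}$. This absorbs the slow decay along the vanishing cycles.
\end{rmk}

\begin{prop}\label{trap}
Let $u$ solve (\ref{MA}) on $\bar B_R$, and let $0<\epsilon\leq\frac12$. If
$0\leq u-\phi\leq W_\epsilon$ on $\partial B_R$, then the same holds on $B_R$,
with the convention $W_\epsilon(0)=+\infty$.
\end{prop}

\begin{proof}
For $\kappa>0$ consider the two functions
\[
\phi-u+\kappa\log|f|,\qquad u-\phi-W_\epsilon+\kappa\log|f|.
\]
Both tend to $-\infty$ along $X_0$, so they attain their maxima on
$\bar B_R\setminus X_0$, where $\log|f|$ is pluriharmonic. An interior maximum
of the first would give $g_\phi\leq g_u$ at that point, contradicting
$\det(\phi_{j\bar k})>1$. The second has no interior maximum either, because
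the arithmetic-geometric mean inequality gives
$\Lap u\geq3\theta^{1/3}>3\theta$, and so
\[
\Lap(u-\phi-W_\epsilon)>3\theta-3+3(1-\theta)=0.
\]
Thus both functions are at most $\kappa\log R^2$. Letting $\kappa\to0$ proves
the claim off $X_0$, and it extends to $X_0$ by continuity.
\end{proof}

\section{Calabi-Yau metric}

Here are the two results that we quote.

\begin{thm}[Caffarelli, Kohn, Nirenberg and Spruck \cite{CKNS}]\label{dirichlet}
Every smooth real function on $\partial B_R$ is the boundary value of a
solution $u\in C^\infty(\bar B_R)$ of (\ref{MA}).
\end{thm}

\begin{thm}[Savin \cite{Savin}]\label{savin}
Let $\mathcal P\subset C^\infty(\bar B_1)$ be a compact set of solutions of
(\ref{MA}). There are constants $\delta_0>0$ and $C_k$ such that, if
$P\in\mathcal P$ and $U$ solves (\ref{MA}) on $B_1$ with $|U-P|\leq\delta_0$,
then
\[
\norm{U-P}_{C^k(B_{1/4})}\leq C_k\sup_{B_1}|U-P|\qquad\text{for all }k.
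\]
\end{thm}

\begin{rmk}
Savin proves an interior $C^{2,\alpha}$ bound for solutions, small in sup
norm, of a degenerate elliptic equation $F(D^2v,\zeta)=0$. The hypotheses are
that $F(0,\zeta)=0$, and that $F$ is $C^2$ and uniformly elliptic for $D^2v$
near zero. We take $v=U-P$ and $F=\det(P_{j\bar k}+v_{j\bar k})-1$, with the
determinant replaced by zero outside the positive cone. Schauder estimates
then give the form stated above; compare \cite[section 2.4]{LiSYZ}.
\end{rmk}

The difference of two solutions $u,u'$ of (\ref{MA}) on $\bar B_R$ satisfies a
linear elliptic equation without lower order terms, so
\begin{equation}\label{comparison}
\sup_{B_R}|u-u'|\leq\sup_{\partial B_R}|u-u'|.
\end{equation}

\subsection{Estimates outside a compact set}

The asymptote of our metric will be the Hermitian metric
\[
\hat g=df\,d\bar f+\gamma\qquad\text{on }\C^3\setminus\{0\}.
\]

\begin{prop}\label{exterior}
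There are absolute constants $R_0,C>1$ with the following property. Let $u$
solve (\ref{MA}) on $B_R$, with $|u-\phi|\leq12|z|^{-1/2}$, and let
$R_0\leq|p|\leq R/R_0$. Then
\[
|g_u-\hat g|_{\hat g}\leq C|p|^{-3/2}\quad\text{at }p,
\]
and each derivative of $u$ at $p$ is bounded in terms of its order and an
upper bound for $|p|$.
\end{prop}

\begin{proof}
Composing $u$ with an element of $G$, we may assume $p=[x,y,0]$. Put
$t=y/x\in[0,1]$, and for $\zeta\in B_1$ define
\[
\Psi(\zeta)=x\,Z(\zeta_1,\zeta_2,t+x^{-3/2}\zeta_3).
\]
Then $\Psi(0)=p$, and $|\Psi|$ is uniformly comparable to $x$, so the image
lies in $B_R$ if $R_0$ is large. We have $f\circ\Psi=xy+x^{1/2}\zeta_3$, so
$|f\circ\Psi|^2=x|\zeta_3|^2+\ell$ with $\ell$ a real affine function. The
Jacobian of $\Psi$ has modulus $x^{3/2}$, so
\[
U=x^{-1}(u\circ\Psi-\ell)
\]
solves (\ref{MA}). Since $h$ is homogeneous of degree one, and locally
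Lipschitz away from the origin,
\[
U-P_t=x^{-1}(u-\phi)\circ\Psi
+h(Z(\zeta_1,\zeta_2,t+x^{-3/2}\zeta_3))-h(Z(\zeta_1,\zeta_2,t))
\]
is $O(x^{-3/2})$ on $B_1$, uniformly in $t$. For large $R_0$, Lemma
\ref{models} and Theorem \ref{savin} show that $U-P_t=O(x^{-3/2})$ in every
$C^k(B_{1/4})$. This bounds the derivatives of $u$ at $p$.

Finally, the maps $\Psi/x$ and $\zeta\mapsto Z(\zeta_1,\zeta_2,t)$ agree at
$\zeta=0$, where their differentials differ by $O(x^{-3/2})$. Hence at
$\zeta=0$
\[
x^{-1}\Psi^*\hat g=d\zeta_3d\bar\zeta_3+(\Psi/x)^*\gamma
=g_{P_t}+O(x^{-3/2}),
\]
while $x^{-1}\Psi^*g_u=g_U=g_{P_t}+O(x^{-3/2})$. The forms $g_{P_t}$ are
uniformly positive, so the metric estimate follows.
\end{proof}

\subsection{Passing to the limit}

\begin{thm}\label{existence}
There is a solution $u$ of (\ref{MA}) on $\C^3$ such that
\begin{equation}\label{potential}
0\leq u-\phi\leq\frac{6}{\epsilon\,s^\epsilon\rho^{1-\epsilon}}
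\qquad\text{for all }0<\epsilon\leq\tfrac12,
\end{equation}
and
\begin{equation}\label{asymptote}
|g_u-\hat g|_{\hat g}=O(|z|^{-3/2})\qquad\text{as }|z|\to\infty.
\end{equation}
\end{thm}

\begin{proof}
For each integer $N\geq1$ choose a smooth function on $\partial B_N$ lying
between the continuous functions $\phi$ and $\phi+1/\rho$. Let $u_N$ be the
solution with these boundary values. As $1/\rho\leq W_\epsilon$, Proposition
\ref{trap} shows that $u_N$ satisfies (\ref{potential}) on $B_N$. Since
$W_{1/2}\leq12/s\leq12|z|^{-1/2}$, Proposition \ref{exterior} applies, and a
subsequence converges in $C^\infty_{\mathrm{loc}}$ on $\{|z|>R_0\}$.

Given $R>R_0$, the limit is smooth on $\partial B_R$, so by Theorem
\ref{dirichlet} it is the boundary value of a solution on $\bar B_R$. By
(\ref{comparison}), our subsequence converges to this solution uniformly on
$B_R$. As $R$ is arbitrary, the subsequence converges on all of $\C^3$ to a
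smooth solution $u$. Both estimates pass to the limit.
\end{proof}

\section{Riemannian geometry of the solution}

Let $g=g_u$. By (\ref{MA}) this is a Ricci-flat K\"ahler metric with the
Euclidean volume form, for which $dz_1\wedge dz_2\wedge dz_3$ is parallel. We
deduce the rest of Theorem \ref{main} from (\ref{asymptote}).

\subsection{Completeness}

By (\ref{gamma}) and (\ref{asymptote}), on $\C^3\setminus\{0\}$ we have
\begin{equation}\label{bounds}
\frac{g_E}{C(1+|z|)}\leq g\leq C\hat g.
\end{equation}
Put $\sigma=\sqrt x$, and
$A_\lambda=\{|f|\leq\lambda,\ \sigma\leq\lambda\}\subset\C^3$.

\begin{lem}\label{complete}
The metric $g$ is complete, and $f:(\C^3,g)\to\C$ is 1-Lipschitz. Moreover
$B_g(0,\lambda)\subset A_{C\lambda}$ for $\lambda\geq1$.
\end{lem}

\begin{proof}
By (\ref{bounds}) the proper function $\sqrt{1+|z|}$ is Lipschitz, so $g$ is
complete. Since $f$ is holomorphic and $g$ is Ricci-flat, $\norm{df}_g^2$ is
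subharmonic by the Bochner formula. Its upper limit at infinity is at most 1,
by (\ref{asymptote}) and $\hat g\geq df\,d\bar f$. Hence $\norm{df}_g\leq1$
everywhere. The two Lipschitz bounds give the inclusion.
\end{proof}

\subsection{The tangent cone and the volume growth}

Let $Y=\C\times X_0\simeq\C\times\C^2/\Z_2$, with points $(w,\xi)$, metric
$g_Y=dw\,d\bar w+\gamma|_{X_0}$ and distance $d_Y$. Here $\sigma(\xi)$ is the
distance to the singular line. For $\xi\neq0$ set
\[
\chi(w,\xi)=\xi+\frac{w\bar\xi}{2|\xi|^2}.
\]
This map is $G$-equivariant, if $U(1)$ acts on $w$ with weight two, and it
sends $(xy,[x,0,0])$ to $[x,y,0]$. Consequently it is a diffeomorphism from
$\{|w|<x(\xi)^2\}$ onto $\{|f|<x^2\}$, under which $f$ pulls back to $w$ and
$x$ to $x(\xi)$. Indeed the inverse is
$z\mapsto\big(f,\frac{z-\mu\bar z}{1-|\mu|^2}\big)$ with $\mu=f/x^2$, as one
checks at $[x,y,0]$, and the root $x$ is smooth where $y<x$.

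Now let $\chi_\lambda(w,\xi)=\chi(\lambda w,\lambda^2\xi)$. For fixed
$0<\delta<D$ and large $\lambda$, this is a diffeomorphism
\[
\chi_\lambda:\{|w|\leq D,\ \delta\leq\sigma\leq D\}\longrightarrow
A_{D\lambda}\cap\{\sigma\geq\delta\lambda\}.
\]
On this domain $\lambda^{-2}\chi_\lambda=\xi+O(\lambda^{-3})$ in $C^1$, and
$\lambda^{-2}\chi_\lambda^*\hat g
=dw\,d\bar w+(\lambda^{-2}\chi_\lambda)^*\gamma$. So by (\ref{asymptote})
\begin{equation}\label{convergence}
\lambda^{-2}\chi_\lambda^*g\to g_Y\quad\text{uniformly, as }\lambda\to\infty.
\end{equation}

\begin{prop}
As $\lambda\to\infty$, the spaces $(\C^3,\lambda^{-2}g,0)$ converge to $Y$,
based at its vertex, in the pointed Gromov-Hausdorff sense. The volume of
$B_g(0,\lambda)$ is comparable to $\lambda^6$.
\end{prop}

\begin{proof}
Write $d_\lambda=\lambda^{-1}d_g$. Fix $0<\delta<1$, and put
\[
A=\{|w|\leq1,\ \sigma\leq1\}\subset Y,\qquad K=A\cap\{\sigma\geq\delta\}.
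\]
Below, $\lambda$ is large depending on $\delta$, and $C$ is independent of
both.

We first show that $\chi_\lambda(K)$ is $C\delta$-dense in
$(A_\lambda,d_\lambda)$. Up to the action of $G$, which preserves $\hat g$, a
point of $A_\lambda\setminus\chi_\lambda(K)$ is $[x,y,0]$ with
$x<\delta^2\lambda^2$. The path $[r,xy/r,0]$, for
$x<r\leq\delta^2\lambda^2$, joins it to $\chi_\lambda(K)$ inside one fibre.
Along this path the Euclidean speed is at most 1, and $h\geq r$. By
(\ref{gamma}) its $\hat g$-length is at most
$\int_0^{\delta^2\lambda^2}r^{-1/2}dr=2\delta\lambda$, and the claim follows
from (\ref{bounds}). In particular the origin is within $C\delta$ of
$\chi_\lambda(0,[\delta^2,0,0])$, the image of a point at distance $\delta$
from the vertex.

Next let $q,q'\in K$. A shortest path between them in $Y$ lifts to a straight
segment in $\C\times\C^2$, and the $\C^2$ components of its endpoints make an
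angle at most $\pi/2$. So it stays in $A\cap\{\sigma\geq\delta/2\}$, and
(\ref{convergence}) gives
\[
d_\lambda(\chi_\lambda q,\chi_\lambda q')\leq d_Y(q,q')+o(1),
\]
uniformly in $q,q'$. Together with the density, this shows
$A_\lambda\subset B_g(0,C\lambda)$.

For the opposite inequality take a minimising geodesic from $\chi_\lambda q$
to $\chi_\lambda q'$. By the last inclusion and Lemma \ref{complete}, it lies
in $A_{D\lambda}$ for some fixed $D$. If it avoids
$\{\sigma=\delta\lambda\}$, we pull it back by $\chi_\lambda$. Otherwise we
cut it at its first and last points on this set, and pull back the two outer
pieces. Their free ends $(w_1,\xi_1)$ and $(w_2,\xi_2)$ are at distance at
most $|w_1-w_2|+2\delta$ in $Y$, while the middle piece has
$d_\lambda$-length at least $|w_1-w_2|$ because $f$ is 1-Lipschitz. In both
cases (\ref{convergence}) gives
\[
d_Y(q,q')\leq d_\lambda(\chi_\lambda q,\chi_\lambda q')+2\delta+o(1).
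\]

Since $K$ is $\delta$-dense in $A$ and $\delta$ is arbitrary,
$(A_\lambda,d_\lambda,0)$ converges to $(A,d_Y)$ based at the vertex. By
scaling, for every $L>0$ the space $(A_{L\lambda},d_\lambda,0)$ converges to
the dilate of $A$ by $L$. These sets contain the balls of radius $L/C$ about
the base points, by Lemma \ref{complete}. This proves the pointed convergence.

Finally take $\delta=\frac12$. The ball $B_g(0,C\lambda)$ contains
$\chi_\lambda(K)$, whose volume is $(\mathrm{Vol}(K)+o(1))\lambda^6$ by
(\ref{convergence}). The matching upper bound is Bishop's inequality.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Remarks on uniqueness}\label{uniqueness}

By (\ref{comparison}), $u$ is the only solution of (\ref{MA}) on $\C^3$ with
$u-\phi\to0$ at infinity. It follows that $u$ is $G$-invariant, and that the
whole sequence $u_N$ converges.

The potential constructed in \cite{Li} has determinant $\frac14$, and by the
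decay estimates there it differs from $\frac12|f|^2+\sqrt{H+|f|}$ by a
function tending to zero. After replacing $z$ by $2^{1/6}z$ and multiplying by
$2^{1/3}$, it becomes a solution of (\ref{MA}) of the form $\phi+o(1)$, and so
it equals $u$. Since $\rho$ is comparable at infinity to the distance from the
origin, (\ref{potential}) has the same rate $O(\rho^{\epsilon-1})$ as Li's
estimate for his remainder. His longer computation also yields explicit
correction terms near the vanishing cycles, which we have not derived. For a
much stronger uniqueness theorem, in which only the tangent cone is
prescribed, see \cite{SzUnique}.

\begin{thebibliography}{99}

\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck,
\emph{The Dirichlet problem for nonlinear second-order elliptic equations II.
Complex Monge-Amp\`ere, and uniformly elliptic, equations}, Comm. Pure Appl.
Math. 38 (1985), 209--252.

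\bibitem{CL} L. Caffarelli and Y. Y. Li, \emph{An extension to a theorem of
J\"orgens, Calabi, and Pogorelov}, Comm. Pure Appl. Math. 56 (2003), 549--583.

\bibitem{CS} S.-K. Chiu and G. Sz\'ekelyhidi, \emph{Higher regularity for
singular K\"ahler metrics}, Duke Math. J. 172 (2023).

\bibitem{CR} R. J. Conlon and F. Rochon, \emph{New examples of complete
Calabi-Yau metrics on $\C^n$ for $n\geq3$}, Ann. Sci. \'Ec. Norm. Sup\'er. 54
(2021); arXiv:1705.08788.

\bibitem{Hein} H.-J. Hein, \emph{On gravitational instantons}, PhD thesis,
Princeton University, 2010.

\bibitem{Joyce} D. Joyce, \emph{Quasi-ALE metrics with holonomy $SU(m)$ and
$Sp(m)$}, Ann. Global Anal. Geom. 19 (2001), 103--132.

\bibitem{LM} T. Langlais and V. F. Majewski, \emph{Degenerations of exotic
Calabi-Yau metrics through Atiyah's flop}, arXiv:2609.08978.

\bibitem{Li} Y. Li, \emph{A new complete Calabi-Yau metric on $\C^3$}, Invent.
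Math. 217 (2019); arXiv:1705.07026.

\bibitem{LiSYZ} Y. Li, \emph{Metric SYZ conjecture and non-archimedean
geometry}, arXiv:2007.01384.

\bibitem{Liu} J. Liu, \emph{Complete Ricci-flat K\"ahler metrics with
prescribed asymptotic cones}, arXiv:2612.13279.

\bibitem{Savin} O. Savin, \emph{Small perturbation solutions for elliptic
equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{Stenzel} M. Stenzel, \emph{Ricci-flat metrics on the complexification
of a compact rank one symmetric space}, Manuscripta Math. 80 (1993), 151--163.

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Degenerations of $\C^n$ and Calabi-Yau
metrics}, Duke Math. J. 168 (2019); arXiv:1706.00357.

\bibitem{SzUnique} G. Sz\'ekelyhidi, \emph{Uniqueness of some Calabi-Yau
metrics on $\C^n$}, Geom. Funct. Anal. 30 (2020); arXiv:1906.11107.

\bibitem{Wang} Y. Wang, \emph{A Liouville theorem for the complex
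Monge-Amp\`ere equation}, arXiv:1303.2403.

\end{thebibliography}

\end{document}
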